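# Optimal Proportional Fairness for Online Public Goods with Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

A budget $B$ is spent online over $T$ rounds, each offering $L$ public goods to $N$ agents, with the help of a prediction of every agent's total value. Let $R=\min\{N,L\}\,T/B$. Banerjee, Gkatzelis, Hossain, Jin, Micha and Shah obtained $4\ln(2R)$-proportional fairness from exact predictions. Their bound grows linearly with overestimates, and their algorithm must be told a bound on underestimates.

We give an algorithm that lowers the leading constant from $4$ to $e/(e-1)$, and we prove that this constant is optimal. The algorithm needs no information about the errors, and each agent's guarantee degrades almost logarithmically in her own error alone. We also determine, up to absolute constants and for all $N,L,T,B$, which dependences on the error are achievable. For private goods, we show that the optimal Nash welfare approximation is $(1/e+o(1))\ln\min\{N,T\}$.

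## 1 Introduction

An online algorithm that divides a resource fairly has to judge who needs help now and who can be served later. Without information about the future, it can do little better than spread the resource evenly. Banerjee, Gkatzelis, Gorokh and Jin [2] showed that, for private goods, predicting each agent's total value is enough to obtain a logarithmic approximation of the Nash welfare.

Banerjee et al. [1] carried this idea over to public goods and to the stronger objective of proportional fairness. Suppose that agent $i$'s prediction is too high by a factor of at most $c_i$ and too low by a factor of at most $d_i$. Their main theorem [1, Theorem 5] produces an allocation $\mathbf x$ such that, for every feasible $\mathbf w$,

$$\frac1N\sum_{i}\frac{u_i(\mathbf w)}{c_i\,u_i(\mathbf x)}\le 4\ln(2R)+\frac4N\sum_i\ln d_i .\tag{1}$$

The algorithm must be given a bound on the last sum. Their lower bound for general values is $\Omega(\log(T/B))$, which does not cover the dependence on the batch size or on the errors. This leaves two questions.

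> *What is the best fairness guarantee that total value predictions allow? How much of it survives when nobody knows how accurate they are?*

### 1.1 Our Results

Let $\theta_i$ be the logarithm of the ratio between agent $i$'s true and predicted total values. In Section 4 we give an algorithm that knows nothing about the $\theta_i$ and guarantees, as $R\to\infty$,

$$\frac1N\sum_i\frac{u_i(\mathbf w)}{\big(\ln R+|\theta_i|\ln^2(2+|\theta_i|)\big)\,u_i(\mathbf x)}\le\frac e{e-1}+o(1).$$

Since $|\theta_i|\le\ln\max\{c_i,d_i\}$, the factor $c_i$ in (1) becomes an almost logarithmic additive term.

In Section 5 we find the optimal order of the guarantee for all parameters and every monotone dependence on the error. With exact predictions it is $\Theta(\min\{T,\log 2R\})$, for both proportional fairness and the Nash welfare. This settles the case $T=o(N)$ raised in [1]. For $L=N$ and $B=T$ the answer is $\Theta(\min\{T,\log N\})$, so the $O(\log T)$ bound for private goods does not extend to public goods.

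In Section 6 we find optimal leading constants. The table shows four cases with exact predictions. Each entry in the last column is both an upper and a lower bound, up to a factor $1+o(1)$.

| Objective and setting | Earlier upper bound | Optimal value |
|---|---|---|
| Proportional fairness, $T/B\to\infty$, $\min\{N,L,B\}\gg\ln R$ | $4\ln 2R$ [1] | $\frac e{e-1}\ln R$ |
| Proportional fairness, $L=1$ | $4\ln(2T/B)$ [1] | $\ln(T/B)$ |
| Nash welfare, $T/B\gg \ln R$ | $4\ln 2R$ [1] | $\ln R$ |
| Nash welfare, private goods | $O(\log\min\{N,T\})$ [2] | $\frac1e\ln\min\{N,T\}$ |

### 1.2 Related Work

**Private goods.** The lower bounds in [2] rule out $O(\log^{1-\varepsilon}N)$ and $O(\log^{1-\varepsilon}T)$. Huang, Lee, Shu and Wang [3] came within a doubly logarithmic factor of $\log N$. We close the remaining gap. Huang, Li, Shu and Wei [4] obtained a $\log^{1+o(1)}(cdN)$ approximation of the Nash welfare, where $c$ and $d$ are the unknown worst errors over all agents. Theirs is the closest earlier robustness result. Ours covers public goods, budgets and proportional fairness, and it holds agent by agent.

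**Greedy allocation and one-way trading.** The division into a set-aside part and a greedy part comes from [1, 2], and greedy allocation with designed concave potentials is in the spirit of Devanur and Jain [5]. Our spending rules adapt the threat-based and pursuit strategies of one-way trading [6, 7]. The quantity $(1-1/T)^T$ already arises in the additive version of that problem [8]. Unknown price ranges are treated by Chin et al. [9], and guarantees prescribed as a function of the prediction error by Elenter et al. [10].

**Hard instances.** Our first construction uses upper-triangular instances [11], followed by rounds that restore the predicted totals, as in [3]. The factor $(k!)^{1/k}$ in its analysis also governs the Nash welfare in the prediction-free model of [12].

## 2 Model

We use the batched model of [1]. The algorithm is deterministic and knows $N,L,T$ and $B$, where $1\le B\le T$.

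*Allocations.* In round $t$ the algorithm sees a vector $\mathbf v_{i,t}\in\mathbb R^L_{\ge0}$ for each agent $i$ and chooses $\mathbf x_t\in\mathbb R^L_{\ge0}$. Write $\|\cdot\|$ for the $\ell_1$ norm. An allocation is *feasible* if $\|\mathbf x_t\|\le1$ for all $t$ and $\sum_t\|\mathbf x_t\|\le B$. Utilities are $u_i(\mathbf x)=\sum_t\mathbf v_{i,t}\cdot\mathbf x_t$. *Private goods* are the case $L=N$, $B=T$ in which agent $i$ values only good $i$.

*Predictions.* Agent $i$'s total value is $V_i=\sum_t\max_l v_{i,l,t}$, assumed positive. The algorithm receives a prediction $\tilde V_i>0$, whose *error* is $\theta_i=\ln(V_i/\tilde V_i)$.

*Notation.* We write $a\ll b$ for $a=o(b)$, and set

$$K=\min\{N,L\},\quad \rho=\frac TB,\quad R=K\rho,\quad M=\min\{T,R\},\quad \kappa=\kappa(\rho)=\frac1{1-(1-1/\rho)^\rho}.$$

The function $\kappa$ increases from $\kappa(1)=1$ towards $e/(e-1)$.

### 2.1 Fairness with Known Accuracy

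An allocation $\mathbf x$ is *$\alpha$-proportionally fair* if $\frac1N\sum_i u_i(\mathbf w)/u_i(\mathbf x)\le\alpha$ for all feasible $\mathbf w$. By the AM-GM inequality, it then approximates the Nash welfare $\mathsf{NSW}(\mathbf x)=\prod_iu_i(\mathbf x)^{1/N}$ within a factor $\alpha$.

Predictions have *accuracy $\eta\ge1$* if $\tilde V_i\le V_i\le\eta\tilde V_i$ for all $i$. Known bounds $c_i\le c$ and $d_i\le d$ reduce to this case, with $\eta=cd$, after dividing the predictions by $c$. Let $\alpha_{\sf PF}$ and $\alpha_{\sf NSW}$ be the best online guarantees for the two objectives when $\eta$ is known, and put

$$\Lambda=\ln(\eta R).$$

### 2.2 Fairness with Unknown Accuracy

As in (1), we discount each agent's term according to her error.

**Definition 1 (Profiles).** A *profile* is a function $f:\mathbb R\to(0,\infty]$ with $f(0)<\infty$ that is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. An algorithm is *$(f,\alpha)$-fair* if, on every instance and for every feasible $\mathbf w$,

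$$\frac1N\sum_i\frac{u_i(\mathbf w)}{f(\theta_i)\,u_i(\mathbf x)}\le\alpha .$$

Agents with $f(\theta_i)=\infty$ contribute zero.

Such an algorithm approximates the Nash welfare within $\alpha\prod_if(\theta_i)^{1/N}$. It also has a core property: no group $Q$ has a feasible $\mathbf w$ with $\frac{|Q|}Nu_i(\mathbf w)>\alpha f(\theta_i)u_i(\mathbf x)$ for all $i\in Q$. Errors outside $Q$ play no role here.

## 3 Warm Up: No Predictions

We begin with a fallback rule that will be used several times.

**Proposition 1.** *Let $0<\beta\le1$, and let $H$ be a set of rounds, each identified on arrival. By spending $\beta$ in each round of $H$, an online algorithm can ensure*

$$\frac1N\sum_i\frac{\sum_{t\in H}\mathbf v_{i,t}\cdot\mathbf w_t}{u_i(\mathbf x)}\le\frac{\min\{K,B\}}\beta$$

*for all feasible $\mathbf w$, where terms with zero numerator are omitted. In particular, $M$-proportional fairness needs no predictions.*

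*Proof.* If $K\le B$, split $\beta$ evenly among at most $K$ goods that include a favorite of every agent. Each term is then at most $K/\beta$.

Otherwise, let $\mathbf x_t$ maximize $\sum_{i:\mathbf v_{i,t}\ne0}\ln(\mathbf v_{i,t}\cdot\mathbf x_t)$ subject to $\|\mathbf x_t\|=\beta$. First-order optimality gives

$$\sum_{i:\mathbf v_{i,t}\ne0}\frac{\mathbf v_{i,t}\cdot\mathbf w_t}{\mathbf v_{i,t}\cdot\mathbf x_t}\le \frac{N\|\mathbf w_t\|}\beta .$$

Enlarge the denominators to $u_i(\mathbf x)$ and sum over $t\in H$. For the last claim, take all rounds and $\beta=B/T$. ∎

## 4 Fair Allocation with Predictions

### 4.1 The Paced Greedy Algorithm

The algorithm has two ingredients.

- A *potential* for each agent decides which goods to fund. It is a continuous, concave, nondecreasing function $\Phi_i$ on $[0,\infty)$, with $\Phi_i(0)=0$, that is continuously differentiable on $(0,\infty)$.
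- A *spending rule* decides how much to spend. Before round $t$ it specifies a continuous function $\zeta_t:[0,\infty)\to[0,1]$, which may depend on the past.

> **Algorithm 1 (Paced Greedy).** Input: $\varepsilon\in(0,1)$, potentials, and a spending rule. In round $t$:
>
> 1. Let $\mathbf y_t$ split $B/T$ evenly among at most $K$ goods that include a favorite of every agent.
> 2. For $\mathbf z\ge0$, define
> $$\Psi_t(\mathbf z)=\frac1N\sum_i\Phi_i\Big(\sum_{\tau<t}\mathbf v_{i,\tau}\cdot\mathbf x_\tau+\mathbf v_{i,t}\cdot\big(\varepsilon\mathbf y_t+(1-\varepsilon)\mathbf z\big)\Big),\qquad g_t(\mathbf z)=\max_l\partial_l\Psi_t(\mathbf z).$$
> 3. Choose $\mathbf z_t\ge0$ with $\|\mathbf z_t\|=\zeta_t(g_t(\mathbf z_t))$, supported on the goods that attain the maximum in $g_t(\mathbf z_t)$.
> 4. Allocate $\mathbf x_t=\varepsilon\mathbf y_t+(1-\varepsilon)\mathbf z_t$.

Step 3 is always possible. The set-aside gives positive utility to every agent with $\mathbf v_{i,t}\neq0$, so $\Psi_t$ is continuously differentiable. Map each $\mathbf z\ge0$ with $\|\mathbf z\|\le1$ to the set of nonnegative vectors of norm $\zeta_t(g_t(\mathbf z))$ supported on the goods that attain $g_t(\mathbf z)$. This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point.

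**Theorem 1.** *Let $\varepsilon\in(0,1)$. With suitable inputs, Algorithm 1 is feasible and has either of the following guarantees.*

1. *For any given profile $f$, it is $(f,\alpha)$-fair with*
$$\alpha=\frac{\kappa}{1-\varepsilon}\left(\frac{2+\ln(R/\varepsilon)}{f(0)}+\int_{\mathbb R}\frac{d\theta}{f(\theta)}\right).$$
2. *If $\tilde V_i\in[V_i/d_i,\,c_iV_i]$ with $c_i,d_i\ge1$, and a bound $D\ge\frac1N\sum_i\ln d_i$ is known, then the left side of (1) is at most $\frac\kappa{1-\varepsilon}\big(1+\ln(R/\varepsilon)+D\big)$.*

**Corollary 1.** *As $R\to\infty$, Algorithm 1 can be made $(f,\kappa+o(1))$-fair for $f(\theta)=\ln R+|\theta|\ln^2(2+|\theta|)$.*

*Proof.* Take $\varepsilon=1/\ln R$. The integral of $1/f$ tends to zero by dominated convergence. ∎

The constant can be lowered further when $\min\{K,B\}$ is small, or when the objective is the Nash welfare.

**Theorem 2.** *For every $\varepsilon\in(0,1)$,*

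$$\alpha_{\sf PF}\le\frac{1+\varepsilon}{(1-\varepsilon)^2}\Big(1+\ln\frac{\eta R}\varepsilon\Big)+\frac{\min\{K,B\}}\varepsilon,\qquad \alpha_{\sf NSW}\le\frac{(1+\varepsilon)e^\varepsilon}{1-\varepsilon}\Big(1+\ln\frac{\eta R}{\varepsilon^3}\Big).$$

*If $B=T$, the second bound may be divided by $e$. For private goods, $R$ may in addition be replaced in it by $\min\{N,T\}$.*

### 4.2 Properties of the Algorithm

Every round has $\|\mathbf x_t\|\le1$. Together with the set-aside, this gives

$$\varepsilon V_i/R\le u_i(\mathbf x)\le V_i ,\tag{2}$$

whether or not the overall budget is respected. The allocation is feasible provided that $\sum_t\|\mathbf z_t\|\le B$. Write $g_t=g_t(\mathbf z_t)$, and define

$$G=\frac1N\sum_i\Phi_i(u_i(\mathbf x)),\qquad\Gamma=\sum_tg_t\|\mathbf z_t\|,\qquad S=\max_{\mathbf w\text{ feasible}}\sum_tg_t\|\mathbf w_t\| .$$

**Lemma 1.** *We have $\Gamma\le G$. For every feasible $\mathbf w$ and every $t$,*

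$$\frac1N\sum_i\Phi_i'(u_i(\mathbf x))\,\mathbf v_{i,t}\cdot\mathbf w_t\le\frac{g_t\|\mathbf w_t\|}{1-\varepsilon},\qquad\text{and so}\qquad\frac1N\sum_i\Phi_i'(u_i(\mathbf x))\,u_i(\mathbf w)\le\frac S{1-\varepsilon}.$$

*Proof.* The support condition, concavity and monotonicity give

$$g_t\|\mathbf z_t\|=\nabla\Psi_t(\mathbf z_t)\cdot\mathbf z_t\le\Psi_t(\mathbf z_t)-\Psi_t(0)\le\Psi_t(\mathbf z_t)-\Psi_{t-1}(\mathbf z_{t-1}),$$

where $\Psi_0=0$. Summing over $t$ proves $\Gamma\le G$. Next, $\nabla\Psi_t(\mathbf z_t)\cdot\mathbf w_t\le g_t\|\mathbf w_t\|$. The remaining claims follow because utilities only grow and each $\Phi_i'$ is nonincreasing. ∎

The task of the spending rule is therefore to bound $S$ in terms of $\Gamma$ while staying within the budget.

**Lemma 2 (Pacing).**

1. *For every $A>0$, there is a spending rule under which $\Gamma\le A$ implies $\sum_t\|\mathbf z_t\|\le B$ and $S\le\kappa A$.*
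2. *There is a spending rule under which $\sum_t\|\mathbf z_t\|\le B$ and $S\le e^\Gamma$. If $B=T$, one can ensure $S\le e^{\Gamma-1}$.*

*Proof.* If $B=T$, take $\zeta_t\equiv1$. Then $S=\Gamma\le e^{\Gamma-1}$, which proves both parts. Assume from now on that $B<T$.

We maintain a nondecreasing step function $\sigma_t$ on $[0,B]$, starting from a constant $\sigma_0\equiv q>0$. To obtain $\sigma_t$, replace $\sigma_{t-1}$ on $[0,1]$ by $\max\{\sigma_{t-1},g_t\}$ and sort the values again. By induction, $\sigma_t$ lists the highest $B$ units of mass in a collection with mass $B$ at $q$ and mass $1$ at each of $g_1,\dots,g_t$. Hence $S_t:=\int_0^B\sigma_t$ satisfies $S\le S_T$. Define

$$\pi_t(g)=\int_0^1\Big(1-\frac{\sigma_{t-1}(\xi)}g\Big)_+d\xi,\qquad\pi_t(0)=0 .$$

This function is continuous, takes values in $[0,1)$, and satisfies $g_t\pi_t(g_t)=S_t-S_{t-1}$.

(1) Take $q=(\kappa-1)A/B$ and $\zeta_t=\pi_t$. Then $S_T=(\kappa-1)A+\Gamma\le\kappa A$. To check the budget, apply Jensen's inequality:

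$$\int_0^B\ln\sigma_t-\int_0^B\ln\sigma_{t-1}=-\int_0^1\ln\min\Big\{1,\frac{\sigma_{t-1}}{g_t}\Big\}\ge-\ln(1-\|\mathbf z_t\|).$$

Sum over $t$ and apply Jensen's inequality to each side:

$$-T\ln\Big(1-\frac1T\sum_t\|\mathbf z_t\|\Big)\le B\ln\frac{S_T}{Bq}\le B\ln\frac\kappa{\kappa-1}=-T\ln\Big(1-\frac BT\Big).$$

Thus $\sum_t\|\mathbf z_t\|\le B$.

(2) Take $q=1/B$, so that $S_t\ge S_0=1$, and let $\zeta_t=\pi_t/S_{t-1}$. Then

$$\Gamma=\sum_t\frac{S_t-S_{t-1}}{S_{t-1}}\ge\ln S_T.$$

On $[0,1]$, the function $\sigma_{t-1}$ is nondecreasing and has mean at most $S_{t-1}/B$, while $(1/\sigma_{t-1}-1/g_t)_+$ is nonincreasing. Chebyshev's integral inequality gives

$$\|\mathbf z_t\|=\frac1{S_{t-1}}\int_0^1\sigma_{t-1}\Big(\frac1{\sigma_{t-1}}-\frac1{g_t}\Big)_+\le\frac1B\left(\int_0^B\frac1{\sigma_{t-1}}-\int_0^B\frac1{\sigma_t}\right).$$

Since $\int_0^B1/\sigma_0=B^2$, these terms sum to at most $B$. ∎

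### 4.3 Proof of Theorem 1

Suppose that the potentials satisfy $\frac1N\sum_i\Phi_i(V_i)\le A$ for a known $A$. Then $\Gamma\le G\le A$ by (2) and Lemma 1. With the rule of Lemma 2(1), the allocation is feasible and

$$\frac1N\sum_i\Phi_i'(u_i(\mathbf x))\,u_i(\mathbf w)\le\frac{\kappa A}{1-\varepsilon}.\tag{3}$$

It remains to choose the potentials.

(1) Let $p=1/f$, which we may assume is integrable. For $0<y<p(0)$, the set $\{p>y\}$ is an interval containing $0$. Let $E_y$ be this interval extended to the left by $\ln(R/\varepsilon)$, and define

$$\phi(s)=\int_0^{p(0)}e^{-\operatorname{dist}(s,E_y)}\,dy,\qquad\Phi_i(u)=\int_{-\infty}^{\ln(u/\tilde V_i)}\phi(s)\,ds .$$

The function $\phi$ is continuous and $e^{-s}\phi(s)$ is nonincreasing, so $\Phi_i$ is a potential. It is bounded by

$$A:=\int_{\mathbb R}\phi=\int_0^{p(0)}(|E_y|+2)\,dy=p(0)\big(2+\ln(R/\varepsilon)\big)+\int_{\mathbb R}p .$$

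By (2), the number $s_i=\ln(u_i(\mathbf x)/\tilde V_i)$ lies in $[\theta_i-\ln(R/\varepsilon),\theta_i]$. It therefore lies in $E_y$ for every $y<p(\theta_i)$. Hence $u_i(\mathbf x)\Phi_i'(u_i(\mathbf x))=\phi(s_i)\ge p(\theta_i)$, and (3) gives the claim.

(2) Take $\Phi_i'(u)=1/\max\{u,\varepsilon\tilde V_i/R\}$. Then $\Phi_i(V_i)\le1+\ln(d_iR/\varepsilon)$, and (2) gives $\Phi_i'(u_i(\mathbf x))\ge1/(c_iu_i(\mathbf x))$. Apply (3) with $A=1+\ln(R/\varepsilon)+D$. ∎

### 4.4 Proof of Theorem 2

*Proportional fairness.* Use the potentials of Theorem 1(2). Here $\Phi_i'(u_i(\mathbf x))=1/u_i(\mathbf x)$ and $\Gamma\le A:=1+\ln(\eta R/\varepsilon)$. Let $\zeta_t(g)$ be $0$ for $g\le A/B$, equal to $1$ for $g\ge(1+\varepsilon)A/B$, and linear in between. Then $\sum_t\|\mathbf z_t\|\le\Gamma B/A\le B$.

In particular, the set $H=\{t:g_t\ge(1+\varepsilon)A/B\}$ has at most $B$ rounds. Let $\mathbf x'$ be the allocation of Proposition 1 for $H$ and $\beta=1$. Compute $\mathbf x$ and $\mathbf x'$ side by side, and output $(1-\varepsilon)\mathbf x+\varepsilon\mathbf x'$.

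The rounds in $H$ contribute at most $\min\{K,B\}/\varepsilon$ to the proportional fairness sum. By Lemma 1, the other rounds contribute at most $(1+\varepsilon)A/(1-\varepsilon)^2$.

*Nash welfare.* Let $\mu=\eta$, or $\mu=\eta\min\{1,T/N\}$ for private goods. In both cases

$$\frac1N\sum_i\frac{u_i(\mathbf x)}{\tilde V_i}\le\mu.$$

This follows from (2) and, for private goods, from the fact that each round adds at most $1$ to $\sum_iu_i(\mathbf x)/V_i$. Put

$$a_i=\frac{\varepsilon^2\tilde V_i}R,\qquad D_i=\frac{\mu\tilde V_i}\varepsilon,\qquad A=1+\ln\frac{D_i}{a_i}=1+\ln\frac{\mu R}{\varepsilon^3}.$$

With $\hat u=u+a_i$, define

$$\Phi_i(u)=\begin{cases}\ln A-\ln\big(1+\ln(D_i/\hat u)\big)&\text{if }\hat u\le D_i,\\ \ln A+\hat u/D_i-1&\text{if }\hat u\ge D_i.\end{cases}$$

In the first range, $1/\Phi_i'(u)=\hat u\,(1+\ln(D_i/\hat u))$ increases to $D_i$. So $\Phi_i$ is a potential. In both ranges,

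$$\hat u\,\Phi_i'(u)\ge\frac1A\exp\big(\Phi_i(u)-u/D_i\big).$$

Indeed, the left side equals $e^{\Phi_i(u)}/A$ in the first range. In the second, the left side is at least $1$ and the right side is at most $1$.

By (2), $a_i\le\varepsilon u_i(\mathbf x)$. The geometric mean of the numbers $u_i(\mathbf x)\Phi_i'(u_i(\mathbf x))$ is therefore at least $e^{G-\varepsilon}/((1+\varepsilon)A)$. Lemma 1 and the AM-GM inequality give

$$\frac{\mathsf{NSW}(\mathbf w)}{\mathsf{NSW}(\mathbf x)}\le\frac{(1+\varepsilon)e^\varepsilon}{1-\varepsilon}\,A\cdot Se^{-G}.$$

Since $\Gamma\le G$, Lemma 2(2) makes $Se^{-G}\le1$ in general and $Se^{-G}\le1/e$ when $B=T$. ∎

## 5 Hardness for All Parameters

For a profile $f$, define

$$Q(f)=\frac{\min\{M,1+\ln R\}}{f(0)}+\sup_{z\in\mathbb R}\int_z^{z+M}\frac{d\theta}{f(\theta)} .$$

**Theorem 3.** *The following hold for all $N,L,T,B$, with absolute implied constants.*

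1. *For every $\eta\ge1$, both $\alpha_{\sf PF}$ and $\alpha_{\sf NSW}$ are $\Theta(\min\{M,1+\Lambda\})$.*
2. *For every profile $f$, the best $\alpha$ for which an $(f,\alpha)$-fair algorithm exists is $\Theta(Q(f))$.*

One might hope to obtain the profile $f(\theta)=1+\ln R+|\theta|$ with $\alpha=O(1)$, which would make knowledge of the accuracy unnecessary. Part 2 rules this out whenever $M\gg1+\ln R$, because $Q(f)$ is then unbounded. So the factor $\ln^2(2+|\theta|)$ in Corollary 1 cannot be replaced by a constant.

### 5.1 The Hard Instances

All predictions in our lower bounds equal $1$.

*Padding.* We can use the last $P$ rounds to raise each $V_i$ by any amount $\Delta_i\ge0$. Split the agents into $K$ teams of size at most $2N/K$. In each of these rounds, agent $i$ of team $l$ values only good $l$, at $\Delta_i/P$. Under any feasible allocation, her utility from these rounds is $\Delta_i\chi_i$, where

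$$\frac1N\sum_i\chi_i\le\frac{2B}{KP}=\frac{2T}{PR}.\tag{4}$$

*Phases.* Fix reals $a,\delta>0$ and positive integers $m,b$ and $h\le k\le K$. Put $n=mh$, and assume $nb\le T/2$. Split the agents into $k$ *classes* whose sizes differ by at most one. Let $\omega N/k$ be the largest size, so that $\omega\le2$.

There are $m$ phases of $h$ steps each, and every step consists of $b$ identical rounds. The steps are numbered $1,\dots,n$.

- All classes are active at the start of a phase.
- In step $s$, the members of each active class $c$ value good $c$ at $a_s=ae^{\delta s}$. All other values are zero. Let $r_s$ be the number of active classes.
- After step $s$, a uniformly random active class $C_s$ becomes inactive for the rest of the phase.

The random instance $I_J$ consists of phases $1,\dots,J$, then worthless rounds, and finally $\lceil T/2\rceil$ rounds reserved for padding. Let $\beta=\min\{b,B/h\}$. The benchmark $\mathbf w$ spends $\beta$ on the good of $C_s$ in each step $s$ of phase $J$; we write $s\in J$ for these steps. It is feasible, and $u_i(\mathbf w)\ge\beta a_s$ for $i\in C_s$.

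Fix an algorithm. Let $X_s$ be its expected spending in step $s$ of $I_m$, which is the same in every $I_J$ containing that step. Put $Y_s=\sum_{s'\le s}e^{-\delta(s-s')}X_{s'}$. Then

$$Y_s\le\frac b{1-e^{-\delta}},\qquad\sum_{s=1}^nY_s\le\frac{\min\{B,nb\}}{1-e^{-\delta}}.\tag{5}$$

**Lemma 3.** *In $I_J$, for $s\in J$, the average utility of the members of $C_s$ before the padding has expectation at most $a_sY_s/r_s$.*

*Proof.* Let $s'\le s$. Given everything that the algorithm has seen through step $s'$, the class $C_s$ is uniform over at least $r_s$ candidates. So its good receives at most $X_{s'}/r_s$ in expectation in step $s'$. The class gains nothing in later steps. Multiply by $a_{s'}$ and sum. ∎

When the accuracy $\eta$ is known, take $a=\eta e^{-\delta n}/(bn)$, so that no total value exceeds $\eta$ before the padding. Pad every total below $1$ up to $1$. The predictions then have accuracy $\eta$, and $\Delta_i\le1$. Consider

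$$Z=\frac1N\sum_{s\in J}\sum_{i\in C_s}\frac{r_s}k\cdot\frac{u_i(\mathbf x)}{\beta a_s}.$$

Lemma 3 and (4) give $\mathbb E Z\le\frac\omega{k^2\beta}\sum_{s\in J}Y_s+\frac4{R\beta a}$. Averaging over $J$ and using (5), we find an instance with

$$Z\le\frac{h^2}{k^2}\cdot\frac{\min\{B,nb\}}{h\beta}\cdot\frac\omega{n(1-e^{-\delta})}+\frac4{R\beta a}.\tag{6}$$

If $h=k$, every agent appears in $Z$ and $r_s$ runs through $1,\dots,k$. The AM-GM inequality then gives

$$\frac{\mathsf{NSW}(\mathbf w)}{\mathsf{NSW}(\mathbf x)}\ge\frac{(k!/k^k)^{\omega/k}}Z\ge\frac{e^{-\omega}}Z.\tag{7}$$

### 5.2 Proof of Theorem 3

Given an integer $1\le n_0\le M/2$, take $\delta=1$ and

$$h=k=\min\{n_0,K,\lceil B/4\rceil\},\qquad m=\lfloor n_0/k\rfloor,\qquad b=\big\lfloor\lceil B/4\rceil/k\big\rfloor .$$

Then $n_0/2\le n\le n_0$, $B/8\le kb\le B$, and $\beta=b$. The condition $nb\le T/2$ holds in each case:

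- If $k=n_0$, then $nb\le\lceil T/4\rceil\le T/2$, since $T\ge2$.
- If $k=K$, then $nb\le mB\le RB/(2K)=T/2$.
- If $k=\lceil B/4\rceil$, then $nb=n\le T/2$.

**Part 1.** The upper bound follows from Proposition 1 and Theorem 1(2). For the lower bound, take $n_0=\lfloor\frac12\min\{M,\Lambda\}\rfloor$. If this is zero, the trivial bound of $1$ suffices. Otherwise $n^2e^n\le e^{2n}\le\eta R$, so (6) gives

$$Z\le\frac{26}n+\frac{4ne^n}{\eta R}\le\frac{30}n.$$

By (7), $\alpha_{\sf PF}\ge\alpha_{\sf NSW}\ge n/(30e^2)$.

**Part 2, upper bound.** If $M\le1+\ln R$, use Proposition 1. Otherwise let $E=\{\theta:1/f(\theta)>Q(f)/M\}$. This is an interval of length at most $M$, by the definition of $Q(f)$.

Apply Theorem 1(1), with $\varepsilon=1/2$, to the profile that equals $f$ on $E\cup\{0\}$ and is infinite elsewhere. Average the result with the $M$-proportionally fair allocation. The agents with $\theta_i\in E$ contribute $O(Q(f))$, and the others contribute at most $2M\cdot Q(f)/M$.

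**Part 2, lower bound.** Fix an $(f,\alpha)$-fair algorithm and let $p=1/(\alpha f)$. Exact predictions show that $p\le p(0)\le1$. By part 1, they also show that $p(0)\min\{M,1+\ln R\}=O(1)$. It remains to bound the integral of $p$ over intervals of length $M$, and we may assume $M\ge2$.

Take $n_0=\lfloor M/2\rfloor$, so that $n\ge M/8$. Fix $z\in\mathbb R$, take $a=e^z/b$, and use no padding. For $s\in J$, the members of $C_s$ have errors in $[z+s,z+s+1]$. Let $p_s$ be the infimum of $p$ on this interval.

Every class has at least $N/(2k)$ members. Fairness, Lemma 3 and Jensen's inequality therefore give $\sum_{s\in J}p_sbr_s/(2kY_s)\le1$. The first $\lceil k/2\rceil$ steps of a phase have $r_s\ge k/2$, so over these steps

$$\sum\frac{p_sb}{Y_s}\le4 .\tag{8}$$

We use (8) in two ways.

- Since $Y_s\le2b$, these $\lceil k/2\rceil$ values $p_s$ sum to at most $8$. As $z$ is arbitrary, any $k$ consecutive values $p_s$ sum to at most $16$.
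- The AM-HM inequality gives $k\min_{s\in J}p_s\le\frac{16}{kb}\sum_{s\in J}Y_s$. By (5), $\sum_Jk\min_{s\in J}p_s\le32B/(kb)\le256$.

The sequence $(p_s)$ is unimodal. Set aside a phase containing its maximum, together with the adjacent phases. These contribute at most $48$ to $\sum_sp_s$. In any other phase, every $p_s$ is at most the minimum over the next phase towards the maximum. Hence $\sum_sp_s\le304$.

The total variation of $p$ is at most $2$, so $\int_{z+1}^{z+n+1}p\le306$. Eight intervals of length $n$ cover any interval of length $M$. ∎

## 6 Optimal Leading Constants

Asymptotic statements in this section refer to sequences of parameters.

### 6.1 Nash Welfare

**Theorem 4.**

1. *If $1\ll\Lambda\ll T/B$, then $\alpha_{\sf NSW}=(1+o(1))\Lambda$.*
2. *If $B=T$ and $1\ll\Lambda\ll M$, then $\alpha_{\sf NSW}=(1/e+o(1))\Lambda$.*
3. *For private goods with exact predictions, the optimal Nash welfare approximation is $(1/e+o(1))\ln W$ as $W=\min\{N,T\}\to\infty$.*

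*Proof.* The upper bounds follow from Theorem 2 with $\varepsilon\to0$ slowly. For the lower bounds we choose

$$\Lambda\ll n\le\Lambda^2,\qquad\delta=\frac{\Lambda-4\ln n}n .\tag{9}$$

Then $n(1-e^{-\delta})=(1-o(1))\Lambda$, and the last term of (6) equals $4b/(\beta n^3)$.

(1) Take $h=k=1$, $m=n\le\rho/4$ and $b=\lceil B\rceil$. Here $\beta=B$ and $\omega=1$, so $Z\le(1+o(1))/\Lambda$. Apply the first inequality in (7).

(2) Take $m=b=1$ and $h=k=n\ll M$. Here $\beta=1$ and $\omega\to1$, so again $Z\le(1+o(1))/\Lambda$. Apply the second inequality in (7).

(3) We imitate the previous instance with private goods. Use (9) with $\ln W$ in place of $\Lambda$, and take $m=1$, $h=k=n=\lfloor\ln^2W\rfloor$ and $b=\lfloor W/n^2\rfloor$. Split the agents into $kb$ cells of size $\nu$ or $\nu+1$, where $\nu=\lfloor N/(kb)\rfloor\ge n$. Each class is a union of $b$ cells, so $\omega\to1$.

In the $j$-th round of step $s$, the private good is worth $b\nu a_s$ to each member of the $j$-th cell of every active class, and nothing to the others. A unit given to a class raises its average utility by at most $a_s$, so Lemma 3 still holds. The benchmark divides each good of step $s$ evenly within the corresponding cell of $C_s$. This gives $u_i(\mathbf w)\ge\beta a_s$ with $\beta=b\nu/(\nu+1)$.

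Take $a=e^{-\delta n}/N$. Since $nb\nu\le N$, all totals are at most $1$, and we pad them to exactly $1$. The padding uses private goods, because its teams are singletons. Thus (6) and (7) hold with $R=N$, and the last term of (6) is $4W/(\beta n^4)=O(n^{-2})$. Hence $Z\le(1+o(1))/\ln W$, and (7) finishes the proof. ∎

### 6.2 Proportional Fairness

The next theorem shows that, when batches and budgets are large, the bound in Theorem 1(1) is asymptotically exact, including the factor $\kappa$.

**Theorem 5.** *Fix an integer $m\ge1$ and suppose that $T/B\ge m$. Let $f$ be a profile whose finite values are at most $F$, where $1\ll F\ll\min\{K,B\}$ and $\ln F\ll f(0)$. Suppose that an algorithm is $(f,1)$-fair on the instances in which every $f(\theta_i)$ is finite. Then*

$$I:=\frac{\ln R}{f(0)}+\int_{\mathbb R}\frac{d\theta}{f(\theta)}\le\frac1{\kappa(m)}+o(1).$$

The adversary offers $m$ blocks of increasingly attractive goods. It keeps freezing classes that the algorithm has neglected, and the benchmark later funds those classes. The threat of a short burst of very attractive goods forces the algorithm to spend in every block.

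*Proof.* Let $p=1/f$. We will bound $\min\{I,2\}$. Restricting $p$ to a large bounded interval changes this by $o(1)$, so we may assume that $p$ has bounded support.

**Setup.** Let $D=4\ln F$, and define

$$\phi(\lambda)=\min\big\{p(\min\{0,\lambda+\ln R-D\}),\ p(\max\{0,\lambda+D\})\big\},\qquad\psi(\lambda)=\min\{\phi(\lambda-D),\phi(\lambda)\}.$$

The function $\phi$ is unimodal, and its nonzero values are at least $1/F$. By unimodality, $\psi\le\phi(\lambda)$ on $[\lambda,\lambda+D]$. For $0<y<p(0)$, the set $\{\psi>y\}$ has length at least $|\{p>y\}|+\ln R-3D$. Therefore

$$I':=\int\psi\ge I-\frac{3D}{f(0)}=I-o(1).$$

Fix a small rational $\varepsilon>0$ and put $I^*=\min\{I',2\}-\varepsilon$. We may assume $I^*>0$. Choose integers $n,k$ with $\varepsilon n$ integral and

$$F\ll n\ll k\ll\min\{K,B,F^2\}.$$

Let $b=\lfloor(1-2\varepsilon)B/n\rfloor$, so that $nb=(1-2\varepsilon-o(1))B$. Split the agents into $k$ classes of size $(1\pm o(1))N/k$.

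Choose $\lambda_0$ in the interval $\{\phi>0\}$, within distance $D$ of its left end. Then $\psi$ vanishes below $\lambda_0$. The *level* of class $c$ is $\lambda_c=\ln(e^{\lambda_0}+U_c)$, where $U_c$ is the current utility of its members. A class is *live* if $\phi(\lambda_c)>0$ and it has not been frozen.

**Steps.** A *step of intensity* $g\in(0,2/\varepsilon]$ consists of $b$ identical rounds. The members of each live class $c$ value only good $c$, at

$$\frac{kg}{nb}\cdot\frac{e^{\lambda_c}}{\phi(\lambda_c)},$$

where levels and liveness are taken at the start of the step. All other values are zero. Let $x_c$ be the amount spent on good $c$ during the step. Afterwards, we freeze the participating class with the smallest $x_c$.

We use at most $(m+\varepsilon)n$ steps. They occupy at most $(1-\varepsilon)T$ rounds, which leaves $\lceil\varepsilon T\rceil$ rounds for padding. Any unused rounds are worthless.

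Let $G$ be the running total of $g\sum_cx_c/(nb)$ over the steps. We start a step only when $G\le I^*$.

**Many classes stay live.** In a step, the level of a live class rises by $\ln\big(1+\frac{kgx_c}{nb\,\phi(\lambda_c)}\big)$. This is at most $D$, and also at most $\frac{kgx_c}{nb\,\phi(\lambda_c)}$. So $\int_{\lambda_0}^{\lambda_c}\psi$ rises by at most $kgx_c/(nb)$, and at all times

$$\frac1k\sum_c\int_{\lambda_0}^{\lambda_c}\psi\le G .$$

For a class whose level has left $\{\phi>0\}$, the integral equals $I'$. While $G\le I^*$, such classes make up a fraction at most $I^*/I'\le1-\varepsilon/2$. Only $o(k)$ classes are frozen, so at least $\varepsilon k/3$ are live.

Consequently, a class frozen in a step that it began at level $\lambda$ has $x_c\le3b/(\varepsilon k)$. It gains utility $O(F/n)\,e^\lambda=o(e^\lambda)$ in that step.

**Each step is worth $(1-o(1))g/n$ to the benchmark.** When the steps end, let $\lambda$ be the level of a class at the start of the last step in which it took part. Its total value so far is $O(kF)e^\lambda\le e^{\lambda+D}$. If this total is below $\min\{1,Re^{\lambda-D}\}$, pad it up to that value. Its members then satisfy

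$$\min\{0,\lambda+\ln R-D\}\le\theta_i\le\max\{0,\lambda+D\},$$

so $p(\theta_i)\ge\phi(\lambda)>0$. This holds for every class, so the fairness hypothesis applies.

By (4), the average utility that the class gets from the padding is $O(k/R)\cdot Re^{\lambda-D}=o(e^\lambda)$. A frozen class therefore finishes with average utility at most $(1+o(1))e^\lambda$.

Suppose that $\mathbf w$ gives all $b$ rounds of a step of intensity $g$ to the class frozen in that step. Each member receives $kge^\lambda/(n\phi(\lambda))$. By the AM-HM inequality, the class contributes at least $(1-o(1))g/n$ to the sum in Definition 1. Different steps freeze different classes, and $\mathbf w$ can afford $(1+\varepsilon)n$ steps.

**The schedule.** For $j=1,\dots,m$, run a block of $n$ steps of intensity $g_j=(1-1/m)^{m-j}$, where $g_m=1$. Stop early if $G>I^*$. Let $G_j$ be the value of $G$ after block $j$, or its final value if we stopped before then, and let $G_0=0$. We claim that

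$$G_j\ge g_j+I^*-1-o(1)\qquad(j=1,\dots,m).\tag{10}$$

If $G_j\ge I^*$, this follows from $g_j\le1$. Otherwise block $j$ was completed. Consider the alternative instance that continues with just $\varepsilon n$ further steps, of intensity $(I^*-G_j)/\varepsilon$. These raise $G$ by at most $I^*-G_j$, so all of them are permitted. Let $\mathbf w$ use these steps and the steps of block $j$. Fairness gives $(1-o(1))(g_j+I^*-G_j)\le1$, which is (10).

On the original schedule, the algorithm spends at least $nb\,(G_j-G_{j-1})/g_j$ in block $j$. Since the $g_j$ increase, every $G_j$ has a nonnegative coefficient in the sum below. We may therefore substitute (10):

$$\frac B{nb}\ge\sum_{j=1}^m\frac{G_j-G_{j-1}}{g_j}\ge1+\frac{I^*-1}{g_1}+\frac{m-1}m-o(1).$$

The left side is $1+O(\varepsilon)$. Hence $I^*\le1-(1-1/m)^m+O(\varepsilon)+o(1)$. Letting $\varepsilon\to0$ completes the proof. ∎

When the accuracy is known, the leading constant therefore changes as $\min\{K,B\}$ passes $\Lambda$.

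**Corollary 2.** *Suppose that $1\ll\Lambda\ll M$. Then*

$$(1-o(1))\,\Lambda\le\alpha_{\sf PF}\le(\kappa+o(1))\,\Lambda .$$

*The lower bound is tight if $\min\{K,B\}\ll\Lambda$. The upper bound is tight if $\min\{K,B\}\gg\Lambda$ and $T/B$ is a fixed integer or tends to infinity.*

*Proof.* The upper bound is Theorem 1(2), and the first tightness claim is Theorem 2, both with $\varepsilon\to0$ slowly.

Suppose that $\min\{K,B\}\gg\Lambda$ and that some algorithm is $\gamma\Lambda$-proportionally fair for a constant $\gamma$. Apply Theorem 5 to the profile that equals $\gamma\Lambda$ on $[0,\ln\eta]$ and is infinite elsewhere. Here $I=1/\gamma$, so $\gamma\ge\kappa(m)$ for every fixed integer $m\le\rho$. This proves the second tightness claim.

For the general lower bound, recall that $M=\rho\min\{K,B\}$. By passing to subsequences, it suffices to treat three cases. If $\rho$ is bounded, then $\min\{K,B\}\gg\Lambda$ and the previous paragraph applies with $m=1$. If $\rho\gg\Lambda$, use Theorem 4(1).

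In the remaining case, $1\ll\rho=O(\Lambda)$. Use the instances of Section 5.1, with $\delta$ as in (9) and

$$m=\lfloor\rho/4\rfloor,\qquad\Lambda/\rho\ll h\ll k\ll\min\{K,B,\Lambda\},\qquad b=\lceil B/h\rceil .$$

Then $\Lambda\ll n\le\Lambda^2$, $\beta=B/h$ and $\omega\to1$. So (6) gives $Z\le(1+o(1))h^2/(k^2\Lambda)$. Since $r_s=(1-o(1))k$, the Cauchy–Schwarz inequality yields

$$\frac1N\sum_i\frac{u_i(\mathbf w)}{u_i(\mathbf x)}\ge\frac1Z\Big(\sum_{s\in J}\frac{|C_s|}N\sqrt{\frac{r_s}k}\Big)^2\ge(1-o(1))\Lambda .\qquad∎$$

For example, take exact predictions, $N=L=B\to\infty$ and $T=B^2$. Then $\alpha_{\sf PF}=(\frac e{e-1}+o(1))\ln R$, so no constant below $e/(e-1)$ can replace the $4$ in (1).

## 7 Discussion and Future Directions

**Intermediate regimes.** Theorem 3 gives the optimal order for all parameters, but some leading constants remain open. For proportional fairness with $\Lambda\ll M$, the open cases are $\min\{K,B\}=\Theta(\Lambda)$ and bounded non-integer $T/B$. In the latter case, our bounds place the constant between $\kappa(\lfloor T/B\rfloor)$ and $\kappa(T/B)$. For the Nash welfare, we do not know the constant when $1<T/B=O(\Lambda)$.

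**Other measures of error.** Our lower bounds for unknown accuracy concern guarantees that charge each agent for her own error, as (1) does. We have not determined the best Nash welfare guarantee in terms of the largest unknown error alone.

## References

[1] S. Banerjee, V. Gkatzelis, S. Hossain, B. Jin, E. Micha, N. Shah. Proportionally fair online allocation of public goods with predictions. IJCAI 2023. Theorem numbers refer to arXiv:2209.15305.

[2] S. Banerjee, V. Gkatzelis, A. Gorokh, B. Jin. Online Nash social welfare maximization with predictions. SODA 2022. arXiv:2008.03564.

[3] Z. Huang, C. S. Lee, X. Shu, Z. Wang. The long arm of Nashian allocation in online $p$-mean welfare maximization. arXiv:2504.13430, 2025.

[4] Z. Huang, M. Li, X. Shu, T. Wei. Online Nash welfare maximization without predictions. WINE 2023. arXiv:2211.03077.

[5] N. R. Devanur, K. Jain. Online matching with concave returns. STOC 2012.

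[6] R. El-Yaniv, A. Fiat, R. M. Karp, G. Turpin. Optimal search and one-way trading online algorithms. *Algorithmica* 30, 2001.

[7] Q. Lin, H. Yi, J. Pang, M. Chen, A. Wierman, M. Honig, Y. Xiao. Competitive online optimization under inventory constraints. arXiv:1901.09161, 2019.

[8] W. Wang, L. Wang, Y. Lan, J. X. Zhang. Competitive difference analysis of the one-way trading problem with limited information. *European Journal of Operational Research* 252, 2016.

[9] F. Y. L. Chin et al. Competitive algorithms for unbounded one-way trading. *Theoretical Computer Science* 607, 2015.

[10] A. Elenter, S. Angelopoulos, C. Dürr, Y. Lefki. Overcoming brittleness in Pareto-optimal learning-augmented algorithms. NeurIPS 2024.

[11] R. M. Karp, U. V. Vazirani, V. V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.

[12] S. Banerjee, R. N. Deo-Campo Vuong, R. Kleinberg. Water-filling is universally minimax optimal. arXiv:2603.26893, 2026.
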